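\documentclass[preprint,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R_{+}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\AL}{\mathrm{AL}}
\newcommand{\ATS}{\mathrm{ATS}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\AO}{\mathrm{AO}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{frontmatter}
\title{Restarting and Braking Polynomial Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

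\begin{abstract}
Shannon's General Purpose Analog Computer is described by ordinary
differential equations with polynomial right-hand side. Bournez, Gra\c{c}a and
Pouly considered four ways for such an equation to compute a real function:
length, time-space, weak and online computability. Their main theorem says
that the four agree, for computability and for polynomial complexity.

We give a short proof made of two constructions. The first restarts a system
periodically. The second brakes a system so that an error in the input can
only spoil the late digits of the output. Hilbert's basis theorem shows that
this brake needs only polynomially large variables.

The proof covers both levels and partial functions with arbitrary domains. At
the computability level the resource bounds are taken to be computable, and we
show that the statement is false for unrestricted bounds.
\end{abstract}
\end{frontmatter}

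\section{Introduction}

The General Purpose Analog Computer of \citet{Sha41} is an idealized
differential analyser. In the form given to it by \citet{GC03}, it generates
exactly the components of solutions of systems $y'=p(y)$, where $p$ is a
vector of polynomials. When the result is read as a limit, these systems have
the power of computable analysis on compact intervals \citep{BCGH07}.

Measuring their complexity is more delicate, since a change of time variable
makes any computation look fast. One can charge for the length of the
trajectory, or for time together with the size of the variables. One can also
supply the desired precision in advance, or let the input vary during the run.
The main theorem of \citet{BGP16} says that these choices do not matter. It
underlies the characterization of polynomial time by \citet{BGP17b}, which
\citet{GG23} carried to larger classes. The aim of this paper is to give it a
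short proof.

We write $\nrm{\cdot}$ for the maximum norm, $|\cdot|$ for the Euclidean norm
and $\Rp=[0,\infty)$. Distances refer to the maximum norm, and $B(x,r)$ is the
closed ball of radius $r\ge0$. The \emph{output} of a system with state $y$ is
$y_{1..m}=(y_1,\dots,y_m)$.

\begin{remark}[Coefficients]
The polynomials defining our systems have coefficients in a fixed field
$\K\subseteq\R$. We assume only that $\pi\in\K$. This holds for the
polynomial-time computable reals and for all the generable fields allowed by
\citet{BGP16}; see \citet{BGP17a}.
\end{remark}

We treat two levels at once. At the \emph{complexity level}, a \emph{bound} is
a polynomial with coefficients in $\N$. At the \emph{computability level}, a
bound is a function $\Rp^k\to\Rp$ that is nondecreasing in each argument and
computable in the sense of \citet{Wei00}. At either level, bounds are closed
under sums, products and composition. Monotonicity costs nothing, because the
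conditions below remain true when a bound is enlarged.

\begin{definition}[Length, time-space and weak computability]
Let $f:\subseteq\R^n\to\R^m$. Each of the following classes asks for vectors
of polynomials $p,q$ and bounds $\Omega,\Upsilon$ such that, for all
$x\in\dom f$ and $\mu\in\Rp$, the indicated solution of $y'=p(y)$ exists on
$\Rp$ and has the stated properties for all $t$.
\begin{itemize}
\item $f\in\AL$: the solution with $y(0)=q(x)$ satisfies $\nrm{y'(t)}\ge1$,
and $\nrm{y_{1..m}(t)-f(x)}\le e^{-\mu}$ whenever
$\int_0^t\nrm{y'}\ge\Omega(\nrm{x},\mu)$.
\item $f\in\ATS$: the solution with $y(0)=q(x)$ satisfies
$\nrm{y(t)}\le\Upsilon(\nrm{x},t)$, and $\nrm{y_{1..m}(t)-f(x)}\le e^{-\mu}$
whenever $t\ge\Omega(\nrm{x},\mu)$.
\item $f\in\AW$: the solution with $y(0)=q(x,\mu)$ satisfies
$\nrm{y(t)}\le\Upsilon(\nrm{x},\mu,t)$, and
$\nrm{y_{1..m}(t)-f(x)}\le e^{-\mu}$ whenever $t\ge\Omega(\nrm{x},\mu)$.
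\end{itemize}
\end{definition}

\begin{definition}[Online computability]\label{def:online}
An \emph{online system} has the form $y'=p(y,x(t))$, with $p$ polynomial and a
fixed initial state $y(0)\in\K^d$. We write $f\in\AO$ if there are an online
system, bounds $\Upsilon,\Omega,\Lambda$ and $\delta\ge0$ such that, for every
continuous input $x:\Rp\to\R^n$, the solution exists on $\Rp$ and:
\begin{itemize}
\item $\nrm{y(t)}\le\Upsilon\big(\sup_{[t-\delta,t]\cap\Rp}\nrm{x},t\big)$ for
all $t$;
\item if $\bar x\in\dom f$, $\mu\in\Rp$ and
$\nrm{x(t)-\bar x}\le e^{-\Lambda(\nrm{\bar x},\mu)}$ on $[a,b]\subseteq\Rp$,
then $\nrm{y_{1..m}(t)-f(\bar x)}\le e^{-\mu}$ for
$a+\Omega(\nrm{\bar x},\mu)\le t\le b$.
\end{itemize}
\end{definition}

The suffix C denotes the computability level and the suffix P the complexity
level. A statement without a suffix is asserted at both levels.

\begin{theorem}[{\citealp[Theorem~10]{BGP16}}]\label{th:main}
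We have
\[\mathrm{ALC}=\mathrm{ATSC}=\mathrm{AWC}=\mathrm{AOC}
\quad\text{and}\quad
\mathrm{ALP}=\mathrm{ATSP}=\mathrm{AWP}=\mathrm{AOP}.\]
\end{theorem}

\begin{remark}[The computability level]
\citet{BGP16} write their proofs for polynomial bounds, and put no explicit
condition on the bounds in the C classes. Since they identify these classes
with computable analysis, we read the bounds as computable. Some such
condition is necessary: with arbitrary functions as bounds,
$\mathrm{ATSC}\ne\mathrm{AOC}$ (Section~\ref{sec:counter}).
\end{remark}

The original proof goes from weak to online computability through three
further classes, called robust, strong and extreme, each with its own
perturbation analysis. It uses a library of special functions, and handles
length by a separate reparametrization. We know of no shorter proof in the
literature. Ours needs none of these classes and has two steps.
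\begin{itemize}
\item \emph{Restarting} (Section~\ref{sec:restart}). Three equations
repeatedly sample the input, run a given system on the sample, and copy out
the result. This proves $\AL\subseteq\ATS$ and $\AW\subseteq\ATS$ together.
\item \emph{Braking} (Section~\ref{sec:brake}). A change of time forces the
output to move exponentially slowly on every input, even outside $\dom f$.
Restarting the braked system proves $\ATS\subseteq\AO$.
\end{itemize}
The other inclusions are immediate. Section~\ref{sec:gen} collects the
consequences of the chain rule that we need. Section~\ref{sec:major} concerns
only the computability level. Apart from elementary analysis, we rely on
Hilbert's basis theorem at the complexity level, and on the
Davis--Putnam--Robinson--Matiyasevich theorem at the computability level.

Several ingredients are borrowed. Clocked assignments go back to
\citet{Bra95}, and their analytic version to \citet{GCB08}. A cycle of four
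phases, and a precision that grows with time, are both in \citet{BGP16}.
Slowing a polynomial field until it is bounded is classical; \citet{CH26} use
this, as well as low-pass filters, for analog computation. That the Lie
derivatives of a polynomial satisfy a finite linear system is used by
\citet{NY99} to count zeros and by \citet{PT18} to prove invariants.
Section~\ref{sec:major} adapts devices of \citet{Ric68}. What we believe to be
new is the brake, and the reduction of the whole theorem to two uses of a
single restart.

\section{Generable Functions}\label{sec:gen}

It is convenient to allow a few non-polynomial functions in our equations. We
use the following special case of a notion of \citet{BGP17a}, and prove what
we need about it.

\begin{definition}[Generable function]
A function $g:\R^k\to\R$ is \emph{generable} if it is a component of a $C^1$
map $\Gamma:\R^k\to\R^l$, its \emph{witness}, such that $\Gamma(0)\in\K^l$,
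the entries of the Jacobian $J_\Gamma$ are polynomials over $\K$ in the
components of $\Gamma$, and $\nrm{\Gamma(u)}$ is at most a bound in $\nrm{u}$.
A vector of functions is generable if its components are.
\end{definition}

Constants in $\K$, coordinates, $\sin$, $\cos$ and $\tanh$ are generable. So
is $\exp$ at the computability level.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $g,h:\R^k\to\R$ and $\varphi:\R\to\R$ be generable.
\begin{enumerate}
\item[(i)] The functions $g+h$ and $gh$ are generable. So are $1/g$ if
$g\ge1$, and $\varphi\circ g$ if $g(0)=0$.
\item[(ii)] The Lipschitz constant of $g$ on $B(0,r)$ is at most a bound
in $r$.
\item[(iii)] Consider $u'=F(u,x(t))$, $u(0)=0$, where $F$ is polynomial in $x$
with coefficients generable in $u$. This system becomes an online system after
adding variables whose size is at most a bound in $\nrm{u(t)}$.
\end{enumerate}
\end{lemma}

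\begin{proof}
Let $\Gamma,\Delta,\Psi$ be witnesses of $g,h,\varphi$. For (i), use the
witnesses $(\Gamma,\Delta,g+h,gh)$, $(\Gamma,1/g)$ and $(\Gamma,\Psi\circ g)$.
For (ii), note that $J_\Gamma$ is polynomial in $\Gamma$. For (iii), let
$\Gamma$ be a common witness of the coefficients and add the variables
$\Gamma(u)$, whose derivative is $J_\Gamma(u)F(u,x(t))$. \qed
\end{proof}

\begin{lemma}[Majorants]\label{lem:major}
For every bound $H$ in one variable there is a generable $\beta:\R\to\R$ that
is nondecreasing on $\Rp$ and satisfies $\beta\ge H$ there.
\end{lemma}

At the complexity level, take $\beta=H$. The computability level is treated in
Section~\ref{sec:major}.

\section{Proof that AL, ATS and AW coincide}\label{sec:restart}

This section establishes the first two equalities at each level.

\begin{theorem}\label{th:offline}
$\AL=\ATS=\AW$. Moreover, in the definition of $\ATS$ one can always take
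$\Omega(\alpha,\mu)=\alpha+\mu+10$.
\end{theorem}

\subsection{Some remarks}

The three definitions have the following feature in common.

\begin{definition}[Settling]
A solution of $y'=p(y)$ \emph{settles in $V\subseteq\R^m$ at cost $c$} if, for
some $t_0\in[0,c]$, it exists and satisfies $\nrm{y}\le c$ on $[0,t_0]$, and
$y_{1..m}(t)\in V$ for every $t\ge t_0$ at which it exists.
\end{definition}

The solution may blow up after $t_0$. This does no harm, as we only ever run
the following slowed version of it.

\begin{lemma}[Bounded field]\label{lem:tame}
Let $p$ be a polynomial field of degree $k$ on $\R^d$. The field
$P(y)=p(y)/(1+|y|^2)^k$ is generable, bounded and globally Lipschitz. Let
$\Phi_s$ be its flow. If the solution of $y'=p(y)$ from $y_0$ settles in $V$
at cost $c$, then $\Phi_s(y_0)_{1..m}\in V$ for all
$s\ge S(c):=c(1+dc^2)^k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:chain}(i) shows that $P$ is generable, and comparing degrees
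shows that $P$ and $J_P$ are bounded. We have $\Phi_s(y_0)=y(\tau(s))$, where
$\tau(0)=0$ and $\tau'=(1+|\Phi_s(y_0)|^2)^{-k}$. As long as $\tau\le t_0$ we
have $\tau'\ge(1+dc^2)^{-k}$. Hence $\tau(s)\ge t_0$ for $s\ge S(c)$. \qed
\end{proof}

We also use variation of constants in the following form. Suppose that a
scalar function satisfies $v'=k(t)(g(t)-v)+\eta(t)$ on $[t_0,t_1]$, with
$k,g,\eta$ continuous and $k\ge0$. Then
\begin{equation}\label{eq:avg}
v(t_1)=\lambda v(t_0)+(1-\lambda)\bar g+\bar\eta,\qquad
\lambda=e^{-\int_{t_0}^{t_1}k},\qquad
|\bar\eta|\le\int_{t_0}^{t_1}|\eta|,
\end{equation}
where $\bar g$ is a weighted average of $g$ on $[t_0,t_1]$. For vectors we
apply this to each component.

\subsection{Restarting a system}

\begin{proposition}[Restart]\label{prop:restart}
Let $p$ be a polynomial field on $\R^d$, let $q:\R^{n+1}\to\R^d$ be generable
and let $C$ be a bound. There are a bound $\Upsilon$ and an online system,
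with output $z$, such that for every continuous input $x$:
\begin{enumerate}
\item[(a)] The solution exists on $\Rp$ and has norm at most $\Upsilon(t)$ at
time $t$.
\item[(b)] Let $X\subseteq B(0,a)$ and $V$ be closed balls, and assume that
$x(t)\in X$ on $[a,b]$. Assume that for all $\xi\in X$ and $\nu\ge a$, the
solution of $y'=p(y)$ from $q(\xi,\nu)$ settles in $V$ at cost $C(\nu)$. Then
$\dist(z(t),V)\le e^{-t}$ for $a+9\le t\le b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $P,\Phi,S$ from Lemma~\ref{lem:tame}, and let the integer $L$ exceed both
$\sup\nrm{P}$ and the Lipschitz constant of $P$. By Lemma~\ref{lem:major}
there is a generable $N$, nondecreasing on $\Rp$, with $N(t)\ge4S(C(t+1))$.
Let $G$ be generable and nondecreasing on $\Rp$, with $G(0)=0$. We fix $G$ at
the end of the proof.

\medskip\noindent\emph{The system.}
For $j=0,1,2,3$, define the gate
\[\theta_j(t)=\tfrac12+\tfrac12\tanh\Big(G(t)
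\big(10\cos\tfrac{\pi(t-j)}2-9\big)\Big).\]
A \emph{cycle} is an interval $[T,T+4]\subseteq\Rp$ with $T\in4\Z-\frac12$,
and its \emph{phase} $j$ is $[T+j,T+j+1]$. On the middle half of phase $j$,
the cosine is at least $\cos\frac\pi8>0.9$. In the other phases it is at most
$\cos\frac\pi4<0.8$. Therefore
\begin{equation}\label{eq:gate}
\tfrac14\le\int_{\text{phase }j}\theta_j\le1,
\qquad\text{and}\qquad
\theta_j,\;G\theta_j\le e^{-G}\ \text{ in the other phases.}
\end{equation}
Put $\hat x(t)=(x(t),t)\in\R^{n+1}$ and consider, with all variables starting
at $0$,
\begin{equation}\label{eq:restart}
\left\{\begin{aligned}
u_i'&=G\theta_0\,\big((1+t)^2-u_i^2\big)(\hat x_i-u_i)
  \qquad(1\le i\le n+1),\\
y'&=G\theta_1\,\big(q(u)-y\big)+N\theta_2\,P(y),\\
z'&=G\theta_3\,(y_{1..m}-z).
\end{aligned}\right.
\end{equation}
Add $t$ as a variable. The four cosines are $\pm\cos\frac{\pi t}2$ and
$\pm\sin\frac{\pi t}2$, so Lemma~\ref{lem:chain} turns \eqref{eq:restart} into
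an online system.

\medskip\noindent\emph{Proof of (a).}
We always have $|u_i|<1+t$: at a first time of equality, $u_i'$ would vanish
while $1+t$ has derivative $1$. Then \eqref{eq:avg} gives
\[\nrm{y(t)}\le\max_{[0,t]}\nrm{q(u)}+LtN(t),\qquad
\nrm{z(t)}\le\max_{[0,t]}\nrm{y}.\]
So the solution is global, and $\nrm{(u,y,z)}$ is at most a bound in $t$ that
\emph{depends neither on the input nor on $G$}. Lemma~\ref{lem:chain}(iii)
bounds the added variables.

\medskip\noindent\emph{Proof of (b).}
Freezing the input after time $b$ does not affect the solution before $b$, so
assume that $b=\infty$. For $t\ge a$ we have $\nrm{\hat x(t)}\le t$, hence
$\nrm{u(t)}\le\max(1+a,t)$ by \eqref{eq:avg}. Thus $(1+t)^2-u_i^2\ge1$ for
$t\ge a+1$.

Consider a cycle with $T\ge a+1$. Call a quantity \emph{small} if its norm is
at most $e^{D(T)-G(T)/4}$, for a bound $D$ that depends only on $p,q,C$ and
$N$. Write $\approx$ for equality up to a small quantity. Smallness is
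preserved by sums, and by multiplication by a bound in $T$, or the exponential
of one, that does not depend on $G$. By \eqref{eq:gate} and the estimates
above, each term of \eqref{eq:restart} is small outside its own phase. Also,
the factor $\lambda$ of \eqref{eq:avg} is at most $e^{-G(T)/4}$ for $u$ over
phase~0, for $y$ over phase~1 and for $z$ over phase~3. We follow the cycle.
\begin{itemize}
\item \emph{Phase 0.} By \eqref{eq:avg}, $u(T+1)\approx(\xi,\nu)$ for some
point $(\xi,\nu)$ of the box $X\times[T,T+1]$.
\item \emph{Phase 1.} Here $u(t)\approx(\xi,\nu)$, so
$q(u(t))\approx q(\xi,\nu)$ by Lemma~\ref{lem:chain}(ii). By \eqref{eq:avg},
$y(T+2)\approx q(\xi,\nu)$.
\item \emph{Phase 2.} Here $y'\approx N\theta_2P(y)$. The integral $s$ of
$N\theta_2$ over the phase lies between $N(T)/4\ge S(C(\nu))$ and $N(T+3)$. By
Gr\"onwall's inequality, errors are multiplied by at most $e^{LN(T+3)}$, so
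$y(T+3)\approx\Phi_s(q(\xi,\nu))$. By Lemma~\ref{lem:tame}, the point
$v=\Phi_s(q(\xi,\nu))_{1..m}$ lies in $V$.
\item \emph{Phase 3.} Until now $z(t)\approx z(T)$. In this phase
$y_{1..m}(t)\approx v$. By \eqref{eq:avg}, $z(t)$ stays at small distance from
the segment joining $z(T)$ to $v$, and $z(T+4)\approx v$.
\end{itemize}
Since $V$ is convex, we obtain one bound $D$, independent of $G$, such that
$\varepsilon(T)=e^{D(T)-G(T)/4}$ satisfies, for $t\in[T,T+4]$,
\[\dist(z(T+4),V)\le\varepsilon(T),\qquad
\dist(z(t),V)\le\dist(z(T),V)+\varepsilon(T).\]
Now fix $G(t)=t\beta(t)$, where $\beta(t)\ge4(D(t)+t+9)$ is given by
Lemma~\ref{lem:major}. Then $\varepsilon(T)\le e^{-T-9}$ for $T\ge1$. Any
$t\ge a+9$ lies in a cycle with $T-4\ge a+1$, and so
\[\dist(z(t),V)\le\varepsilon(T-4)+\varepsilon(T)\le2e^{-T-5}\le e^{-t}.\]
This proves (b). \qed
\end{proof}

\subsection{The proof}

The inclusion $\ATS\subseteq\AW$ holds by definition. For $\ATS\subseteq\AL$,
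add a variable with derivative $1$. The speed is then at least $1$, and at
most a bound in $(\nrm{x},t)$. So the length at time $\Omega(\nrm{x},\mu)$ is
at most a bound $\Omega^*(\nrm{x},\mu)$. As the length is strictly increasing,
it cannot reach $\Omega^*(\nrm{x},\mu)$ before that time.

Now let $f\in\AW$ or $f\in\AL$. In the second case put $q(x,\nu)=q(x)$. There
is a bound $C$ such that, for $x\in\dom f$ and $\nu\ge\nrm{x}$, the solution
from $q(x,\nu)$ settles in $B(f(x),e^{-\nu})$ at cost $C(\nu)$. Indeed:
\begin{itemize}
\item For $\AW$, take $t_0=\Omega(\nu,\nu)$. Then
$\nrm{y}\le\Upsilon(\nu,\nu,t_0)$ on $[0,t_0]$.
\item For $\AL$, let $t_0$ be the time at which the length equals
$\Omega(\nu,\nu)$. Then $t_0\le\Omega(\nu,\nu)$, and
$\nrm{y}\le\nrm{q(x)}+\Omega(\nu,\nu)$ on $[0,t_0]$.
\end{itemize}
Keep $x$ in variables with derivative $0$, and feed them to the system of
Proposition~\ref{prop:restart}. Part (a) gives the space bound. Given $\mu$,
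apply part (b) with $a=\nrm{x}+\mu+1$, $X=\{x\}$ and $V=B(f(x),e^{-a})$. For
$t\ge a+9$ we get $\nrm{z(t)-f(x)}\le2e^{-a}\le e^{-\mu}$. This proves
Theorem~\ref{th:offline}. \qed

\section{Proof that ATS is AO}\label{sec:brake}

We turn to the remaining equality.

\begin{theorem}\label{th:online}
$\ATS=\AO$.
\end{theorem}

\subsection{Some remarks}

Restarting alone is not enough. In Definition~\ref{def:online}, the accuracy
of the input depends on $\bar x$ and $\mu$ but not on the time, whereas the
runs made by \eqref{eq:restart} get longer and longer. A sample $\xi$ near
$\bar x$ need not belong to $\dom f$. A long run from $\xi$ may therefore
approach $f(\bar x)$ and then leave.\footnote{The same point arises in
Section~8.3 of the arXiv version of \citet{BGP16}. There the input is treated
as accurate to the internal precision, which grows with time. We do not see
how to justify that step as written. Proposition~\ref{prop:brake} makes it
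unnecessary.}

We prevent this by limiting the speed of the output to a multiple of
$e^{-ct}$. The obvious way to do so involves the factor $e^{ct}$, which is too
large to be a variable at the complexity level. The last assertion of the next
lemma will let us do without it.

\begin{lemma}[Decaying velocity]\label{lem:decay}
Let $f\in\ATS$. One can choose the system $(p,q)$ that computes $f$, a vector
of polynomials $v$ with $v_{1..m}=p_{1..m}$, a generable $M\ge1$ and $c>0$
with $1/c\in\N$, so that for all $x\in\dom f$ and $t\ge0$,
\begin{equation}\label{eq:decay}
|v(y(t))|\le\tfrac12M(x)e^{-2ct}.
\end{equation}
At the complexity level one can also have $J_v\,p=Av$ for a matrix of
polynomials $A$.
\end{lemma}

\begin{proof}
Say that a function of $(x,t)\in\dom f\times\Rp$ \emph{decays} if its norm is
at most $H(\nrm{x})e^{-\gamma t}$ for some bound $H$ and constant $\gamma>0$.
It suffices to make $v(y(t))$ decay. Indeed, \eqref{eq:decay} then holds for
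small $c$ and $M(x)=\beta(|x|^2)$, with a suitable $\beta$ from
Lemma~\ref{lem:major}.

Take a system with $\Omega(\alpha,\mu)=\alpha+\mu+10$, as in
Theorem~\ref{th:offline}, and multiply its field by $12+|x|^2$, kept in a
constant variable. The error is now at most $e^{-t}$ for $t\ge1$. In
particular $\nrm{f(x)}\le\nrm{y(1)}+1$, so $y_{1..m}-f(x)$ decays.

\emph{Computability level.} Add the variables $z'=y_{1..m}-z$, $z(0)=0$. Then
\[z(t)-f(x)=-e^{-t}f(x)+\int_0^te^{s-t}\big(y_{1..m}(s)-f(x)\big)\,ds\]
decays, and hence so does $z'$. Take $z$ as the new output and
$v=y_{1..m}-z$.

\emph{Complexity level.} Let $\mathcal Lg=\nabla g\cdot p$ be the derivative
of a polynomial $g$ along the system. Consider the ideal of $\K[y]$ generated
by all $\mathcal L^jy_i$ with $j\ge1$ and $i\le m$. By Hilbert's basis
theorem, it is generated by those with $j\le r$, for some $r\ge1$. List them
in a vector $v$, starting with $j=1$. The components of $J_v\,p=\mathcal Lv$
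lie in the ideal, so $J_v\,p=Av$.

It remains to see that all time derivatives of $y_i-f_i(x)$ decay. Each is a
polynomial in $y$, hence polynomially bounded in $(\nrm{x},t)$. Suppose that
$|g|\le H(\nrm{x})e^{-\gamma t}$ and that $g''$ is polynomially bounded. As in
Landau's inequality, Taylor's formula with step $h=e^{-\gamma t/2}$ gives
\[|g'(t)|\le\frac{|g(t)|+|g(t+h)|}{h}+h\max_{[t,t+1]}|g''|
\le\Big(2H(\nrm{x})+\max_{[t,t+1]}|g''|\Big)e^{-\gamma t/2}.\]
So $g'$ decays, with rate $\gamma/4$. Induction on the order of the derivative
finishes the proof. \qed
\end{proof}

\subsection{Braking a system}

\begin{proposition}[Brake]\label{prop:brake}
Let $f\in\ATS$. There are a polynomial field $\tilde p$, a generable
$\tilde q$ and bounds $\Lambda,C$ with the following property. If
$x\in\dom f$, $\mu\in\Rp$ and $\nrm{\xi-x}\le e^{-\Lambda(\nrm{x},\mu)}$, then
the solution of $Y'=\tilde p(Y)$ from $\tilde q(\xi)$ settles in
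$B(f(x),e^{-\mu})$ at cost $C(\nrm{x}+\mu)$.
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{lem:decay}. For any $\xi\in\R^n$, consider
$y(0)=q(\xi)$ and
\[y'=\rho\,p(y),\qquad\text{where}\quad
\rho=\frac1{1+|w|^2},\quad w=\kappa\,v(y),\quad
\kappa=\frac{e^{ct}}{M(\xi)}.\]
This is a polynomial system in $(y,w,\rho,\kappa)$, because
\[w'=cw+\rho\,\kappa J_v(y)p(y),\qquad
\rho'=-2\rho^2\,w\cdot w',\qquad \kappa'=c\kappa.\]
At the complexity level we replace $\kappa J_v(y)p(y)$ by $A(y)w$ and
\emph{drop the variable $\kappa$}. Call the resulting field $\tilde p$ and its
solution $Y_\xi$. The initial state $\tilde q(\xi)$ is generable by
Lemma~\ref{lem:chain}(i).

\medskip\noindent\emph{The output slows down on every input.}
As long as $Y_\xi$ exists,
\begin{equation}\label{eq:limit}
\nrm{y_{1..m}'}\le\rho\,|v(y)|=\frac{|w|}{1+|w|^2}\cdot\frac1\kappa
\le M(\xi)e^{-ct}.
\end{equation}

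\medskip\noindent\emph{On $\dom f$ the brake at most halves the speed.}
Let $\xi=x\in\dom f$. Then $y(t)$ is the state of the unbraked system at time
$\tau(t)=\int_0^t\rho\le t$, so $Y_x$ exists on $\Rp$. If $|w|\le1$ on
$[0,t]$, then $\tau(t)\ge t/2$, and \eqref{eq:decay} gives
\[|w(t)|\le\tfrac12e^{ct-2c\tau(t)}\le\tfrac12.\]
Since $|w(0)|\le\frac12$, continuity shows that $|w|\le\frac12$ forever. Hence
$\tau\to\infty$ and the output tends to $f(x)$. Moreover $\nrm{Y_x(t)}$ is at
most a bound in $(\nrm{x},t)$, since $\kappa\le e^{ct}$ is present only at the
computability level.

\medskip\noindent\emph{Nearby inputs.}
Let $\bar M$ be a bound in $\nrm{x}$ for $M$ on $B(x,1)$, and put
$t_0=(\bar M/c+\mu+2)/c$. By \eqref{eq:limit}, for every $\xi\in B(x,1)$ the
output of $Y_\xi$ moves by at most $(\bar M/c)e^{-ct_0}\le e^{-\mu-2}$ after
time $t_0$. In particular, the output of $Y_x$ at time $t_0$ is within
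$e^{-\mu-2}$ of $f(x)$.

There are bounds $R,L$ in $(\nrm{x},\mu)$ such that $\nrm{Y_x}\le R$ on
$[0,t_0]$, the field $\tilde p$ is $L$-Lipschitz on $B(0,R+1)$, and $\tilde q$
is $L$-Lipschitz on $B(x,1)$. Put $\Lambda=L(1+t_0)+\mu+2$ and let
$\nrm{\xi-x}\le e^{-\Lambda}$. For $t\le t_0$, as long as $Y_\xi$ stays in
$B(0,R+1)$, Gr\"onwall's inequality gives
\[\nrm{Y_\xi(t)-Y_x(t)}\le Le^{Lt_0}e^{-\Lambda}\le e^{-\mu-2}<1.\]
So $Y_\xi$ exists and stays in that ball up to time $t_0$. From then on its
output is within $3e^{-\mu-2}\le e^{-\mu}$ of $f(x)$. The cost is at most
$t_0+R+1$, which is at most a bound in $\nrm{x}+\mu$. \qed
\end{proof}

\subsection{The proof}

For $\AO\subseteq\ATS$, keep $x$ in variables with derivative $0$ and use them
as the input.

Conversely, let $f\in\ATS$. Take $\tilde p,\tilde q,\Lambda,C$ from
Proposition~\ref{prop:brake}, and apply Proposition~\ref{prop:restart} to
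$\tilde p$, $(\xi,\nu)\mapsto\tilde q(\xi)$ and $C$. Part (a) gives the space
bound. Let $\bar x\in\dom f$ and $\mu\in\Rp$, and suppose that on $[a,b]$ the
input stays in $X=B(\bar x,e^{-\Lambda(\nrm{\bar x},\mu+1)})$. Put
\[a'=a+\nrm{\bar x}+\mu+1,\qquad V=B(f(\bar x),e^{-\mu-1}).\]
Then $X\subseteq B(0,a')$, and for $\xi\in X$ and $\nu\ge a'$ the solution
from $\tilde q(\xi)$ settles in $V$ at cost $C(\nu)$. By part (b), for
$a'+9\le t\le b$,
\[\nrm{z(t)-f(\bar x)}\le e^{-\mu-1}+e^{-t}\le e^{-\mu}.\]
Thus $f\in\AO$. This proves Theorem~\ref{th:online}. \qed

\section{Proof that computable bounds have generable majorants}
\label{sec:major}

The complexity level of Theorem~\ref{th:main} is now proved. At the
computability level, Lemma~\ref{lem:major} is still owed.

\subsection{Some remarks}\label{sec:counter}

We first explain why bounds cannot be arbitrary functions. The system
$y_1'=y_2(1-y_1^2)$, $y_2'=0$, $y(0)=(0,x)$ has output $\tanh(xt)$. It
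computes the sign of $x$ in the time-space sense, with
$\Omega(\alpha,\mu)=(\mu+1)/\alpha$ for $\alpha>0$ and $\Omega(0,\mu)=0$. No
online system computes the sign. On a small enough constant positive input,
its output would have to end up below $1/e$ and also tend to $1$.

Asking only for monotone bounds does not help when $\K$ is countable. List the
online systems with two inputs as $S_0,S_1,\dots$. Suppose that for all small
$\epsilon>0$, the output of $S_k$ on the constant input $(k,\epsilon)$ is
eventually at most $1/e$. Then let $\epsilon_k$ be such an $\epsilon$, and
otherwise let $\epsilon_k=1$. Define $f(k,0)=0$ and $f(k,\epsilon_k)=1$ for
$k\in\N$. The system above, applied to the second input, computes $f$ with the
monotone function $\Omega(\alpha,\mu)=(\mu+1)/\min_{k\le\alpha}\epsilon_k$.
But $S_k$ fails at $(k,\epsilon_k)$ in the first case, and at $(k,0)$ in the
second.

Solutions of arbitrarily fast growth were constructed by \citet{BP20}, who
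encode the growth in a real initial condition. Our constants must lie in $\K$,
so we encode it in an integer polynomial. We use the
Davis--Putnam--Robinson--Matiyasevich theorem \citep{Mat93}: every recursively
enumerable subset of $\Z^2$ is the projection, on the first two coordinates,
of the set of integer zeros of a polynomial over $\Z$. The passage from
integer variables to one real variable follows \citet{Ric68} and
\citet[Chapter~9]{Mat93}.

\subsection{The proof}

We build a function that tends to infinity very slowly, and invert it. Given
$H$, choose a computable nondecreasing $E:\N\to\N$ with $E(j)\ge H(j+4)+1$.
Let $W\in\Z[u_1,\dots,u_r]$ have integer zeros that project onto the graph of
$E$, and put $Q=u_1-(1+u_1^2)W^2$. On $\Z^r$ we have $Q=u_1$ where $W=0$, and
$Q<0$ elsewhere. So $Q$ is unbounded above on $\Z^r$, and $Q(u)\le j$ for all
$u\in\Z^r$ with $\nrm{u}<E(j)$.

Choose $L\in\Z[u_1,\dots,u_r]$ such that $Q$ is $L(u)$-Lipschitz on
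$B(u,\frac12)$ for every $u\in\R^r$, and put
\[F(u)=Q(u)-L(u)^2\sum_{i=1}^r\sin^2(\pi u_i).\]
Then $F=Q$ on $\Z^r$. If $u^*$ is an integer point nearest to $u$, at distance
$\delta$, then $F(u)\le Q(u^*)+L(u)\delta-L(u)^2\delta^2\le Q(u^*)+1$.

The curve $\gamma(t)=(t\sin t^{3},t\sin t^{6},\dots,t\sin t^{3r})$, $t\ge0$,
is dense in $\R^r$. To see this, fix $b\in\R^r$ and a large $T$, and start
from $J_0=[T,T+1/T]$. Given $J_{i-1}\subseteq J_0$ of length $T^{-3i+2}$, the
argument $t^{3i}$ increases by at least $T$ on it, so $\gamma_i$ takes the
value $b_i$ there. Let $J_i\subseteq J_{i-1}$ be an interval of length
$T^{-3i-1}$ containing such a point. Since $\gamma_i'=O(T^{3i})$ on $J_0$, we
have $\gamma_i=b_i+O(1/T)$ on $J_i$. Thus $\gamma=b+O(1/T)$ on $J_r$.

Hence the generable function $\varphi=F\circ\gamma$ is unbounded above on
$\Rp$, while $\varphi\le j+1$ on $[0,E(j)-1]$. Define
\[\sigma(0)=0,\qquad\sigma'(t)=e^{t(\varphi(t)-\sigma(t))}.\]
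As $0<\sigma'\le e^{t\varphi}$, the function $\sigma$ is increasing and exists
on $\Rp$. On $[0,E(j)-1]$ we have $\sigma'\le e^{-t}$ wherever
$\sigma\ge j+2$, so $\sigma\le j+3$ there.

On the other hand, $\sigma$ is unbounded. Otherwise there would be arbitrarily
large $t$ with $\varphi(t)\ge\sup\sigma+2$. Since $\varphi'$ is polynomially
bounded, we would have $\sigma'\ge e^{t}$ on $[t,t+t^{-k}]$ for these $t$ and
a fixed $k$, which is impossible for a bounded increasing function.

So $\psi=\sigma^{-1}$ is defined on $\Rp$, and $\psi(j+3)\ge E(j)-1\ge H(j+4)$
for all $j\in\N$. It follows that $\psi(s)\ge H(s)$ for $s\ge3$. The function
$\sigma$ is computable, by Euler's method, so $\psi$ is computable and is
itself a bound. Finally,
\[\psi(0)=0,\qquad\psi'(s)=e^{\psi(s)\,(s-\varphi(\psi(s)))}.\]
By Lemma~\ref{lem:chain}, $(s,\psi(s))$ is part of a solution $\Gamma(s)$ of a
polynomial system on $\Rp$, with initial state over $\K$ and with norm at most
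a bound. Then $(s,\Gamma(s^2))$ is a witness of $\psi(s^2)$, and
$\beta(s)=\psi(s^2)+E(0)$ is the required majorant. \qed

\section{Conclusion}

Theorems~\ref{th:offline} and~\ref{th:online} together give
Theorem~\ref{th:main}. The proof also yields a normal form.

\begin{theorem}
At either level, every function in the four classes is computed by an online
system with delay $\Omega(\alpha,\mu)=\alpha+\mu+10$ and with a space bound
that depends on time alone, whatever the input.
\end{theorem}

\end{document}
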